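\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\oO}{\overline{\mathbb O}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title{Murphy's law for tensor ideals of tilting modules.}
\author{Claude}
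\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Fix a simple complex Lie algebra $\fg$ with Coxeter number $h$, and an
odd integer $l>h$ (prime to 3 in type $G_2$). Let $U_q$ be Lusztig's
quantum group at a primitive $l$-th root of unity $q\in\BC$. We write
$\cQ$ for its category of tilting modules, $Q(\lambda)$ for the
indecomposable objects of $\cQ$, and $\one=Q(0)$ for the unit.

A {\em tensor ideal} $I$ of $\cQ$ is a collection of subspaces
$I(X,X')\subset\Hom(X,X')$ stable under composing and tensoring with
arbitrary morphisms. These are exactly the kernels of linear monoidal
functors defined on $\cQ$. The objects $X$ with ${\rm id}_X\in I$ will be
called the {\em objects of $I$}; they form a {\em thick ideal}.

H.~Andersen \cite{An} obtained the fusion category as the quotient of
$\cQ$ by its largest proper ideal. V.~Ostrik \cite{O} determined all
thick ideals in terms of cells in the affine Weyl group, and so found
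the first nonsemisimple analogues of this quotient. The finer question
about morphisms was taken up by K.~Coulembier \cite{C1}, and then by
Coulembier, P.~Etingof and Ostrik \cite{CEO}. They showed that the
{\em prime} tensor ideals correspond to nilpotent orbits; see
\cite{C2}, \cite{OU} for the resulting tensor categories. In
\cite{CEO} they also studied arbitrary tensor ideals in rank 2, and
suggested that a full classification may be intractable from rank 3 on.

We prove a strong form of this prediction for all but finitely many
$\fg$. Let $I\subset J$ be tensor ideals such that
$J(\one,Q(\lambda))/I(\one,Q(\lambda))$ vanishes for almost all
$\lambda$, and let $d=(d_\lambda)$ be a collection of integers. The
tensor ideals $K$ with
$$
I\subset K\subset J,\qquad
\dim K(\one,Q(\lambda))/I(\one,Q(\lambda))=d_\lambda
$$
are the points of a projective scheme $\Id_d(I,J)$, see \ref{subf}.

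{\bf Main Theorem.} {\em Suppose that the rank of $\fg$ is at least
$500$. Then every projective scheme over $\BC$ is isomorphic to
$\Id_d(I,J)$ for some $d$ and some tensor ideals $I\subset J$ of $\cQ$
which have the same objects.}

Here $\fg$ and $l$ do not depend on the scheme. Thus a single category
$\cQ$, which has only finitely many thick ideals and finitely many
prime ideals, has families of quotients parametrized by every
projective scheme, reduced or not. The members of such a family share
their indecomposable objects and their Grothendieck ring with one of
the quotients of \cite{O}. In R.~Vakil's terminology \cite{V}, tensor
ideals obey Murphy's law. Our answer to the classification problem is
therefore a negative one. We have not optimized the bound on the rank,
and small ranks, including the exceptional types, remain untreated.

The proof starts from the description of tilting modules by coherent
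sheaves, due to S.~Arkhipov, R.~Bezrukavnikov and V.~Ginzburg
\cite{ABG}, \cite{B1}. In Section 3 we show that invariant cohomology
classes of a suitable degree on an open part of the nilpotent cone
come from morphisms $\one\to Q(\lambda)$. This is an argument with
weight structures in the sense of M.~Bondarko \cite{Bo}. In Sections 4
and 5 we produce arbitrarily many such classes, supported on an orbit
whose transversal slice is a product of two surfaces. We also find six
morphisms of tilting modules which are almost injective on them. In
Section 6 this embeds the problem of six subspaces into the lattice of
tensor ideals.

The last step adapts the universality of quiver Grassmannians, see
M.~Reineke \cite{Re} and C.~M.~Ringel \cite{Ri}. The morphisms we use
join very distant weights. A combinatorial instance of this phenomenon
in rank 2 was found by G.~Lusztig \cite{L}.

\section{Preliminaries.}

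\subsection{}\label{subf}
By \cite{C1}, Theorem 3.1.1, the map $I\mapsto I(\one,-)$ is an
isomorphism from the lattice of tensor ideals of $\cQ$ onto the lattice
of subfunctors of $\Hom(\one,-)$. An object $X$ belongs to $I$ if and
only if the coevaluation $\one\to X\otimes X^*$ does.

Accordingly, we define $\Id_d(I,J)$ to be the closed subscheme of
$$
\prod_\lambda {\rm Gr}\bigl(d_\lambda,\,
J(\one,Q(\lambda))/I(\one,Q(\lambda))\bigr)
$$
classifying the collections of subbundles which are stable under all
morphisms $Q(\lambda)\to Q(\mu)$.

Let $W^f$ be the set of elements $w$ of the affine Weyl group for which
$w\cdot0$ is dominant, and put $Q_w=Q(w\cdot0)$. By the linkage
principle, $\Hom(\one,-)$ vanishes on all other indecomposables.

\subsection{}\label{orb}
From now on $\fg$ is classical, and $G$ is the corresponding group
$GL(\BV)$, $Sp(\BV)$ or $SO(\BV)$. Let $\cN$ be the nilpotent cone and
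$\pi:\tN\to\cN$ the Springer resolution. The group
$\hG=G\times\BC^\times$ acts on $\cN$ by $(g,t)x=t^{-2}gxg^{-1}$, so
linear functions have degree 2. The twist by a character of
$\BC^\times$ which raises degrees by $j$ is denoted by $\tw j$.

Let $e\in\cN$ lie in the orbit $\BO$. Choose an $\mathfrak{sl}_2$-triple
through $e$, with cocharacter $\varphi$. The centralizer of $e$ in $G$
is $Z=F\ltimes\exp\fu$, where $F$ is the centralizer of the triple and
$\fu=\bigoplus_{j\ge1}\fu_j$ is graded by $\varphi$. The $F$-module
$\fu_1$ is selfdual. The stabilizer of $e$ in $\hG$ is
$Z\rtimes\BC^\times$, where $\BC^\times$ is embedded by
$t\mapsto(\varphi(t),t)$. So equivariant vector bundles $\underline V$
on $\BO$ correspond to graded $Z$-modules $V$, on which $\fu_j$ raises
degrees by $j$. An $F$-module is regarded as a graded $Z$-module in
degree 0. We have
\begin{equation}\label{CE}
\dim H^p(\BO,\underline V)^{\hG}=\dim H^p(\fu,V)^{F\times\BC^\times}\le
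\dim(\Lambda^p\fu^*\otimes V)^{F\times\BC^\times}.
\end{equation}

The Slodowy slice at $e$ is stable under $F\times\BC^\times$, and its
coordinates have degrees $\ge2$. If $\Sigma$ is its intersection with
an orbit closure containing $e$, then the action map from
$G\times\Sigma$ to that closure is smooth. The Kirillov--Kostant form
of the orbit is invariant of degree 2, and it stays symplectic on the
intersection of the orbit with $\Sigma$.

\subsection{}\label{perv}
Let $U\subset\cN$ be a nonempty open union of orbits. We write $\cD(U)$
for the bounded derived category of $\hG$-equivariant coherent sheaves
on $U$ on which the center of $G$ acts trivially. It carries the
perverse coherent $t$-structure \cite{AB}, which we normalize so that
$\cO_U$ is perverse. This $t$-structure is at bounded distance from the
standard one, and restriction from $\cN$ to $U$ is $t$-exact.

Let $\BO\subset U$ have codimension $2a$, and let $j:\BO\to U$ be the
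inclusion; $j_*$ will denote the underived direct image. Let $V$ be an
irreducible $F$-module, trivial on the center of $G$, such that
$j_*\underline V$ is Cohen--Macaulay. Then
$$
S(V)=j_*\underline V\tw{-a}[-a]
$$
is a simple perverse sheaf. Indeed, along an orbit of codimension
$2b>2a$ its stalk lies in degrees $\le a<b$ and its costalk in degrees
$\ge 2b-a>b$. In particular $\cO_U$ is simple.

The canonical sheaves of $\BO$ and $\cN$ are generated by invariant
forms of degrees $\dim\BO$ and $\dim\cN$. Hence the Grothendieck
duality $\BD=R{\mathcal Hom}(-,\cO_U)$ satisfies
\begin{equation}\label{dual}
\BD S(V)\cong S(V^*).
\end{equation}

\subsection{}\label{bez}
Let $\cD$ be the category defined as in \ref{perv} with $\tN$ in place
of $U$. We use the following results of \cite{ABG} and \cite{B1}; see
also the survey \cite{A}.

{\bf Theorem.} (i) {\em The category $\cD$ has a bounded $t$-structure,
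called exotic, whose heart has finite length. Its simple objects are
$E_w\tw j$, where $w\in W^f$ and $j\in\BZ$, and $E_1=\cO_{\tN}$.}

(ii) {\em There are isomorphisms, compatible with composition,}
$$
\Ext^k_{U_q}(Q_x,Q_y)\cong\bigoplus_{i\in\BZ}
\Hom_\cD(E_x,E_y\tw i[i+k]).
$$

(iii) {\em The derived functor $\pi_*:\cD\to\cD(\cN)$ is $t$-exact. It
takes each simple object to a simple object or to zero, and all simple
perverse sheaves arise in this way.}

Tilting modules have no higher extensions, so (ii) gives
\begin{equation}\label{pure}
\Hom_\cD(E_x,E_y\tw j[i])=0\quad\mbox{for } i\ne j.
\end{equation}
It also makes $\Hom(Q_x,Q_y)$ a graded space, with components
$$
\Hom^i(Q_x,Q_y)=\Hom_\cD(E_x,E_y\tw i[i]).
$$
By (i) there are no morphisms of negative degree, and those of degree 0
are multiples of identities.

\subsection{}\label{order}
The classification of thick ideals \cite{O}, together with the
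description of cells and of their order by nilpotent orbits \cite{B1},
\cite{B2}, has the following consequence. If $\pi_*E_y\ne0$ and
$\supp\pi_*E_y\subset\supp\pi_*E_x$, then $Q_y$ lies in the thick ideal
generated by $Q_x$. We need this only to compare the objects of $I$
and $J$.

\section{Lifting morphisms from an open subset.}
Fix $U$ as in \ref{perv}, and let $\Phi:\cD\to\cD(U)$ be the $t$-exact
functor $A\mapsto(\pi_*A)|_U$.

\subsection{}\label{roof}
{\bf Lemma.} {\em For any morphism $f:\Phi A\to\Phi B$ there are
morphisms $s:A'\to A$ and $g:A'\to B$ in $\cD$ such that $\Phi(s)$ is
invertible and $\Phi(g)=f\,\Phi(s)$.}

{\bf Proof.} Choose $m'$ such that $A$ and $B$ lie in exotic degrees
$\ge-m'$, and let $m\gg m'$. By adjunction, $({\rm id},f)$ defines a
morphism $L\pi^*\Phi A\to A\oplus B$ over $\pi^{-1}U$. It factors
through the standard truncation $A_1=\tau_{\ge-m}L\pi^*\Phi A$. The
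bounded equivariant derived category of $\pi^{-1}U$ is a Verdier
quotient of $\cD$. So we can extend $A_1$, together with its morphism
to $A\oplus B$, to all of $\tN$.

Since $\pi_*\cO_{\tN}=\cO_\cN$, the cone of the unit
$\Phi A\to\Phi A_1$ lies in standard degrees $\le\dim\cN-m$. Let $A'$
be the exotic truncation $\tau_{\ge-m'}A_1$. The morphism
$A_1\to A\oplus B$ factors through a morphism $(s,g):A'\to A\oplus B$.
As $\Phi$ is $t$-exact and $m\gg m'$, the composite
$u:\Phi A\to\Phi A_1\to\Phi A'$ is invertible. By construction
$\Phi(s)u={\rm id}$ and $\Phi(g)u=f$. $\square$

\subsection{}\label{lift}
{\bf Proposition.} {\em For $i\ge j$ the map
$$
\Phi:\Hom_\cD(E_x,E_y\tw j[i])\to
\Hom_{\cD(U)}(\Phi E_x,\Phi E_y\tw j[i])
$$
is surjective. In particular, its target vanishes for $i>j$.}

{\bf Proof.} Call $i'-j'$ the weight of $E_z\tw{j'}[i']$. By
(\ref{pure}) there are no nonzero morphisms between such objects of
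different weights. Put $B=E_y\tw j[i]$; its weight is $\ge0$.

Given $f:\Phi E_x\to\Phi B$, take $s$ and $g$ as in \ref{roof}, and let
$C$ be the cone of $s$. Since $\Phi C=0$ and $\Phi$ is $t$-exact, $C$
is an iterated extension of objects $E_z\tw{j'}[i']$ killed by $\Phi$.
A triangle $X\to X''\to X'$ splits when $X$ and $X'$ are such objects
and $X$ has the larger weight. So we may reorder the extensions and
obtain a triangle
$$
C_{\le0}\to C\to C_{>0},
$$
whose outer terms are killed by $\Phi$ and are built from objects of
weights $\le0$ and $>0$ respectively.

The morphism $E_x\to C$ lifts to $C_{\le0}$. Complete the lift to a
triangle
$$
C_{\le0}[-1]\to A''\to E_x\to C_{\le0}.
$$
The morphism $A''\to E_x$ becomes invertible under $\Phi$, and it
factors through $s$. The resulting composite $A''\to A'\to B$ vanishes
on $C_{\le0}[-1]$, which has negative weights. Hence it extends to a
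morphism $E_x\to B$, and $\Phi$ takes this extension to $f$. The last
assertion now follows from (\ref{pure}). $\square$

\subsection{}\label{norm}
Let us call a simple perverse sheaf on $U$ {\em normalized} if it is
isomorphic to some $\Phi E_w$. For example, $\cO_U$ is normalized, and
every simple perverse sheaf is a twist of a normalized one. The twist
was computed in general by P.~Achar and W.~Hardesty \cite{AH}. The
following test is enough for us.

{\bf Corollary.} {\em Let $S,S'$ be simple perverse sheaves on $U$,
with $S$ normalized. Suppose that $\Hom(S,S'\tw i[i])\ne0$ and
$\Hom(S',S\tw j[j])\ne0$ for some $i,j$. Then $S'$ is normalized.}

{\bf Proof.} Write $S'=\Phi E_w\tw c$. By \ref{lift} the first
condition gives $c\ge0$ and the second gives $c\le0$. $\square$

\section{Sheaves on a union of four orbits.}
In the rest of the paper $\dim\BV\ge500$.

\subsection{}\label{e}
Put $(\epsilon,k,\mu)=(1,2,3)$, $(2,4,4)$ or $(2,5,4)$ for
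$G=GL(\BV)$, $Sp(\BV)$ or $SO(\BV)$ respectively. Call a size of Jordan
blocks {\em bad} if it is odd and $G$ is symplectic, or if it is even
and $G$ is orthogonal. We choose a decomposition
$\BV=\BV_0\oplus\BV_1\oplus\BV_2\oplus\BV_3$, orthogonal if there is a
form, and nilpotent elements on the summands with the following Jordan
types (zero parts are omitted):
$$
\begin{array}{lll}
e_1:\ (k+2\epsilon,\,k),\quad& e_2:\ (k,\,k-2\epsilon),\quad&
e_3:\ (k^{\mu-2}),\\
e_1':\ (k+\epsilon,\,k+\epsilon),\quad&
e_2':\ (k-\epsilon,\,k-\epsilon).&
\end{array}
$$
The element $e_0$ has blocks of the sizes
$$
12,13;\quad15,16;\quad18,19;\quad21,22;\quad24,25;\quad27,28,
$$
each bad size being taken twice and each other size once. So far we
have used at most 390 dimensions. We fill the rest of $\BV_0$ with one
or two blocks of distinct sizes $\ge30$ which are not bad.

Let $e=e_0\oplus e_1\oplus e_2\oplus e_3$, and let $\BO,Z,F,\fu,a$ refer
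to $e$. Let $Z_0\subset Z$ be the subgroup which acts as the identity
on $\BV_1\oplus\BV_2\oplus\BV_3$ and preserves $\BV_0$.

The space $\fu_1$ comes from pairs of blocks whose sizes differ by one,
so it lies in the Lie algebra of $Z_0$. Each of the six pairs of sizes
above contributes to $\fu_1$. For $GL(\BV)$ it contributes two mutually
inverse characters of $F$. Otherwise it contributes one two-dimensional
module, on which the factor $Sp_2$ belonging to the bad size acts
irreducibly. Choosing one summand for each pair, we get pairwise
nonisomorphic irreducible $F$-modules $\chi_1,\dots,\chi_6$. Each of
them occurs once in $\fu_1$ and has no $Z_0$-invariants.

\subsection{}\label{slice}
Replacing $e_1$ by $e'_1$, or $e_2$ by $e_2'$, or both, we get elements
of three further orbits $\BO_1$, $\BO_2$, $\BO'$. Let $U$ be the union
of the orbits whose closure contains $\BO'$. For $r=1,2$ let $\Sigma_r$
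be the slice at $e'_r$ to the closure of the orbit of $e_r$, in the
classical Lie algebra of $\BV_r$. Put
$\Sigma_r^\circ=\Sigma_r-\{e'_r\}$.

{\bf Lemma.} {\em We have
$\oO\cap U=\BO\cup\BO_1\cup\BO_2\cup\BO'$. The varieties
$\Sigma_1,\Sigma_2$ are normal surfaces. The slice to $\oO$ at the
chosen point of $\BO_r$ is $\Sigma_r$, and the slice at the chosen
point of $\BO'$ is $\Sigma=\Sigma_1\times\Sigma_2$.}

{\bf Proof.} The partial sums of the partitions of $\BO$ and $\BO'$
differ in just two places, in each of them by $\epsilon$. For
$\epsilon=2$ an intermediate value would produce a bad size of
multiplicity one. So there are four orbits. By the usual dimension
formula their codimensions in $\oO$ are $0,2,2,4$.

For $GL(\BV)$ all orbit closures are normal \cite{KP1}. For the other
groups we use two results of \cite{KP2}. First, an orbit closure is
normal unless it has a minimal degeneration of type (e), and such a
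degeneration requires blocks of bad size. Second, erasing common
initial rows of two partitions does not change the singularity up to
smooth equivalence. The first result applies to $e_1$ and $e_2$. After
erasing the rows of $e_0$, it also shows that $\oO$ is normal along
$\BO'$, and hence on $U$.

So all our slices are normal. They are contracted to a point by
$\BC^\times$, and are therefore irreducible. Take block diagonal
$\mathfrak{sl}_2$-triples. Then the slices to $\oO$ contain
$\Sigma_1$, $\Sigma_2$, $\Sigma_1\times\Sigma_2$ respectively as closed
subvarieties of the same dimension, and so coincide with them.
$\square$

\subsection{}\label{surf}
The spaces
$(\ker x\cap{\rm im}\,x^{k-1})/(\ker x\cap{\rm im}\,x^k)$ form an
equivariant vector bundle on any nilpotent orbit. We twist it so that
its fiber is in degree 0 in the sense of \ref{orb}. It is the bundle of
multiplicity spaces of the blocks of size $k$, and it is additive under
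direct sums. On $\BO$ we get a bundle $\cA$ of rank $\mu$, with
structure group $GL_3$ or $O_4$. On $\Sigma_r^\circ$ we get a line
bundle $\cL_r$. Put
$$
M_{r,m}=\Gamma(\Sigma_r^\circ,\cL_r^{m}),
$$
where $m\in\BZ$ for $GL(\BV)$ and $m\in\BZ/2$ otherwise. This is a
finitely generated reflexive module on a normal surface, so it is
Cohen--Macaulay. We write $H^*_0$ for cohomology with support at the
base point of a slice.

{\bf Lemma.} {\em The graded space $H^2_0(M_{r,m})$ lies in degrees
$\le-2$ and has finite dimensional components. For $m=0$ its component
of degree $-2$ is a line, on which the reductive centralizer of $e_r'$
acts trivially.}

{\bf Proof.} There is an automorphism $\sigma$ of $\Sigma_r$ which
commutes with $\BC^\times$ and satisfies
$\sigma^*\cL_r\cong\cL_r^{-1}$ as graded bundles. In the presence of a
form take $\sigma={\rm id}$. Otherwise take $x\mapsto-x^T$, corrected
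by an inner automorphism so that it fixes the triple. If
$0\ne s\in M_{r,m}$ has degree $d$, then $s\cdot\sigma^*s$ is a nonzero
function on $\Sigma_r$ of degree $2d$. So $M_{r,m}$ lies in degrees
$\ge0$.

The canonical module of $\Sigma_r$ is freely generated by the
symplectic form. By local duality, $H^2_0(M_{r,m})$ is the graded dual
of $M_{r,-m}\tw2$. Both assertions follow. $\square$

\subsection{}\label{V}
Fix $n\ge1$. Let $V$ be the $GL_3$-module of highest weight $(n,0,-n)$,
respectively the $O_4$-module of harmonic polynomials of degree $2n$.
We regard it as an $F$-module. Let $T$ be the subgroup $GL_1^3$,
respectively $O_1\times O_1\times O_2$. The following facts are
classical.

(a) $V$ is selfdual, trivial on the center of $G$, and irreducible
under $GL_3$, respectively $SO_4$.

(b) $\dim V^T=n+1$.

(c) $V$ is multiplicity free under $GL_2$, respectively $SO_3$.

Put $\cM=j_*\underline V$ and $\cM_i=j_*\underline{V\otimes\chi_i}$. On
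$\Sigma\cap\BO=\Sigma_1^\circ\times\Sigma_2^\circ$ the bundle $\cA$ is
the sum of $\cL_1$, $\cL_2$ and a constant bundle. This reduces its
structure group to $T$. By smooth base change,
\begin{equation}\label{M}
\cM|_\Sigma=\bigoplus_{m_1,m_2}V[m_1,m_2]\otimes
(M_{1,m_1}\boxtimes M_{2,m_2}).
\end{equation}
Here the $V[m_1,m_2]$ are the weight spaces for the first two factors
of $T$, placed in degree 0. The group $Z_0$ acts trivially on $\Sigma$
and on (\ref{M}).

The projection $\fu_1\to\chi_i$ and a nonzero pairing
$\fu_1\otimes\chi_i\to\BC$ define nonsplit extensions of graded
$Z$-modules
$$
0\to\chi_i\tw1\to X_i\to\BC\to0,\qquad
0\to\BC\tw1\to X'_i\to\chi_i\to0.
$$
Note that $X_i^{Z_0}=0$. Let $X$ be one of $\chi_i$, $X_i$, $X_i'$. The
centralizer of $e_1\oplus e_2\oplus e_3$ in the connected classical
group of $\BV_1\oplus\BV_2\oplus\BV_3$ acts trivially on $X$. So
$\underline X$ is constant on $\Sigma\cap\BO$, and we have a
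$Z_0$-equivariant isomorphism, natural in $X$,
\begin{equation}\label{MX}
(j_*\underline{V\otimes X})|_\Sigma\cong\cM|_\Sigma\otimes X.
\end{equation}

The map $G\times\Sigma\to\oO\cap U$ is smooth and surjective. By
(\ref{M}) and (\ref{MX}), all these sheaves are Cohen--Macaulay. The
two extensions give exact sequences of sheaves on $U$, which do not
split on $\BO$. We denote their classes by
$$
0\ne\xi_i\in\Hom(\cM,\cM_i\tw1[1]),\qquad
0\ne\xi'_i\in\Hom(\cM_i,\cM\tw1[1]).
$$

\subsection{}\label{one}
{\bf Lemma.} {\em The space $\Hom_{\cD(U)}(\cM,\cM_i\tw1[1])$ is
spanned by $\xi_i$.}

{\bf Proof.} Both sheaves are direct images from $U-(\oO-\BO)$. Hence
so is any extension of one by the other, and we may work on this open
set, in which $\BO$ is closed. The action of the ideal of $\BO$ on an
extension is given by a graded map
$N^*\otimes V\to V\otimes\chi_i\tw1$, where $N^*$ is the conormal space
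at $e$. This map vanishes, since $N^*$ lies in degrees $\ge2$.

So the extension comes from a graded $Z$-module, and it is determined
by an element of $\Hom_F(\fu_1\otimes V,V\otimes\chi_i)$. The subgroup
$GL_3$ or $SO_4$ of $F$ acts trivially on $\fu_1$. By \ref{V}(a) this
space therefore equals $\Hom_F(\fu_1,\chi_i)=\BC$. $\square$

\section{Invariant cohomology classes.}
Since $\hG$ is reductive, morphisms from $\cO_U$ in $\cD(U)$ are
$\hG$-invariant cohomology classes. Put
$$
B=H^4(U,\cM\tw4)^{\hG},\qquad B_i=H^5(U,\cM_i\tw5)^{\hG}.
$$
Composition with $\xi_i$ is a linear map $B\to B_i$. We shall estimate
its rank.

\subsection{}\label{local}
{\bf Lemma.} {\em The space $H^4_{\BO'}(U,\cM\tw4)^{\hG}$ has dimension
at least $n+1$, and $\xi_i$ maps it injectively to
$H^5_{\BO'}(U,\cM_i\tw5)^{\hG}$.}

{\bf Proof.} As $\cM$ is Cohen--Macaulay, its only nonzero local
cohomology sheaf along $\BO'$ is $\cH=\cH^4_{\BO'}(\cM)$. So
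$H^4_{\BO'}(U,\cM)=\Gamma(U,\cH)$. By (\ref{M}),
$$
\cH|_\Sigma=\bigoplus_{m_1,m_2}V[m_1,m_2]\otimes
H^2_0(M_{1,m_1})\otimes H^2_0(M_{2,m_2}).
$$
By \ref{surf} this space lies in degrees $\le-4$. Its component $R$ of
degree $-4$ contains a copy of $V^T$ on which the reductive centralizer
of the base point of $\BO'$ acts trivially.

The maximal ideal of the base point has positive degrees, so it kills
$R$. Thus $R$ is the top component of the fiber of the vector bundle
${\mathcal Hom}(\cO_{\BO'},\cH)$ on $\BO'$. The nilpotent radical of the
centralizer also raises degrees, so it kills $R$ too. Hence every
vector of $V^T\subset R$ defines a $G$-invariant section of $\cH$ of
degree $-4$. The first assertion now follows from \ref{V}(b).

For the second one, by the long exact sequence it suffices to show that
$\cH^4_{\BO'}(j_*\underline{V\otimes X_i})$ has no nonzero
$G$-invariant sections. Such a section is determined by its restriction
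to $\Sigma$. By (\ref{MX}) this restriction lies in
$$
(\cH|_\Sigma\otimes X_i)^{Z_0}=\cH|_\Sigma\otimes X_i^{Z_0}=0.
\quad\square
$$

\subsection{}\label{bound}
{\bf Lemma.} {\em There is a constant $c$, independent of $n$, such
that $\dim H^4(U-\BO',\cM_i\tw5)^{\hG}\le c$ for all $i$.}

{\bf Proof.} It suffices to bound the invariants in
$H^4(\BO,\cM_i\tw5)$ and in $H^4_{\BO_r}(U-\BO',\cM_i\tw5)$ for
$r=1,2$. Since $V\otimes\chi_i$ is irreducible, (\ref{CE}) bounds the
first by $\dim\Lambda^4\fu$.

The second space is $H^2$ of the sheaf $\cH^2_{\BO_r}(\cM_i\tw5)$.
Filter this sheaf by the annihilators of the powers of the ideal of
$\BO_r$. The quotients are equivariant vector bundles on $\BO_r$. Let
$F^{(r)}$ and $\fu^{(r)}$ be attached to the base point of $\BO_r$. On
the slice $\Sigma_r^\circ$ the bundle $\cA$ is the sum of $\cL_r$ and a
constant bundle of rank $\mu-1$. So the sum of the fibers of the
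quotients is the $F^{(r)}\times\BC^\times$-module
$$
R_r=\bigoplus_m H^2_0(M_{r,m})\otimes V[m]\otimes\chi_i\tw5,
$$
where $V[m]$ is a weight space for the $r$-th factor of $T$. By
(\ref{CE}) we have to bound the invariants in
$\Lambda^2(\fu^{(r)})^*\otimes R_r$.

Only finitely many $m$ can contribute, independently of $n$. This is
clear if $m\in\BZ/2$. For $GL(\BV)$ it holds because the scalars on
$\BV_r$ act on the $m$-th summand with weight $m$. For each $m$, only
the components of $H^2_0(M_{r,m})$ in a fixed finite set of degrees
contribute, and they are finite dimensional.

Finally, $F^{(r)}$ contains the group $GL_2$ or $SO_3$ belonging to the
remaining blocks of size $k$. It acts trivially on
$H^2_0(M_{r,m})\otimes\chi_i$. By \ref{V}(c) its invariants in
$\Lambda^2(\fu^{(r)})^*\otimes V[m]$ have dimension at most
$\dim\Lambda^2\fu^{(r)}$. $\square$

\subsection{}\label{rank}
{\bf Proposition.} {\em Each map $\xi_i:B\to B_i$ has rank at least
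$n+1-c$.}

{\bf Proof.} Consider the commutative square
$$
\begin{array}{ccc}
H^4_{\BO'}(U,\cM\tw4)^{\hG}&\longrightarrow&B\\
\downarrow&&\downarrow\\
H^5_{\BO'}(U,\cM_i\tw5)^{\hG}&\longrightarrow&B_i.
\end{array}
$$
The left arrow has rank $\ge n+1$ by \ref{local}. The kernel of the
lower arrow is a quotient of $H^4(U-\BO',\cM_i\tw5)^{\hG}$, so its
dimension is at most $c$ by \ref{bound}. $\square$

\subsection{}\label{tilt}
Put $b=a+4$. We now return to tilting modules.

{\bf Corollary.} {\em Let $n\ge c$. There are seven distinct elements
$w,w_1,\dots,w_6$ of $W^f$ such that $\Phi E_w=S(V)$ and
$\Phi E_{w_i}=S(V\otimes\chi_i)$. The functor $\Phi$ induces
surjections, compatible with composition,}
$$
\Hom^b(\one,Q_w)\to B,\qquad \Hom^{b+1}(\one,Q_{w_i})\to B_i,
$$
$$
\Hom^1(Q_w,Q_{w_i})\to\BC\xi_i.
$$

{\bf Proof.} By \ref{perv} and \ref{V}, the seven objects $S(V)$,
$S(V\otimes\chi_i)$ are simple perverse sheaves, and they are pairwise
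nonisomorphic. By \ref{rank},
$$
\Hom(\cO_U,S(V)\tw b[b])=B\ne0.
$$
Since $V$ is selfdual, (\ref{dual}) gives
$\Hom(S(V),\cO_U\tw b[b])\ne0$ as well. So $S(V)$ is normalized by
\ref{norm}. Applying \ref{norm} to $\xi_i$ and $\xi_i'$, we see that
$S(V\otimes\chi_i)$ is normalized too. The surjections come from
\ref{lift} and \ref{one}. $\square$

\section{Construction of tensor ideals.}

\subsection{}\label{six}
Let $\Omega$ be a finite dimensional vector space with six subspaces
$\Omega_1,\dots,\Omega_6$. By a {\em subsystem} we mean a subspace
$S\subset\Omega$ together with subspaces $S_i\subset\Omega/\Omega_i$
containing the image of $S$. Subsystems with given dimensions form a
closed subscheme of a product of Grassmannians.

{\bf Proposition.} {\em There are tensor ideals $I\subset J$ of $\cQ$
with the same objects, such that the lattice of tensor ideals between
$I$ and $J$ is the lattice of subsystems. Each scheme of subsystems is
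isomorphic to $\Id_d(I,J)$ for some $d$.}

{\bf Proof.} Take $n\ge c+\dim\Omega$. By \ref{rank}, all six maps
$\xi_i$ are injective on a generic subspace of $B$ of dimension
$\dim\Omega$. Identify $\Omega$ with such a subspace. Define graded
subspaces $I(x)\subset J(x)$ of $\Hom(\one,Q_x)$, $x\in W^f$, as
follows. First put
$$
J^b(w)=\Phi^{-1}(\Omega),\qquad I^b(w)=\Phi^{-1}(0),
$$
$$
J^{b+1}(w_i)=\Phi^{-1}(\xi_i\Omega),\qquad
I^{b+1}(w_i)=\Phi^{-1}(\xi_i\Omega_i),
$$
with preimages taken under the surjections of \ref{tilt}. In all other
cases let $I^p(x)=J^p(x)$ be zero if $p\le b$, and all of
$\Hom^p(\one,Q_x)$ if $p>b$.

Both collections are subfunctors of $\Hom(\one,-)$. Indeed, morphisms
of degree 0 are scalars, and morphisms of degree $\ge2$ take $J$ to
degrees $\ge b+2$. So we need only check the action of
$\Hom^1(Q_w,Q_{w_i})$ in degree $b$. Under $\Phi$ it becomes the action
of $\BC\xi_i$, which respects our subspaces. By \ref{subf} we get
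tensor ideals $I\subset J$.

The functor $J(\one,-)/I(\one,-)$ has the value $\Omega$ at $Q_w$, the
value $\Omega/\Omega_i$ at $Q_{w_i}$, and the value zero at all other
indecomposables. The morphisms in $\Hom^1(Q_w,Q_{w_i})$ act on it by
all multiples of the projection $\Omega\to\Omega/\Omega_i$. All other
homogeneous morphisms of positive degree act by zero. So its
subfunctors, over any base scheme, are precisely the subsystems.

It remains to compare the objects. The orbit $\BO'$ is closed in $U$,
and $S'=\cO_{\BO'}\tw{-a-2}[-a-2]$ is a selfdual simple perverse sheaf.
Restriction of functions is a nonzero morphism
$\cO_U\to S'\tw{a+2}[a+2]$. By \ref{norm} and \ref{lift} we have
$S'=\Phi E_y$ and $\Hom^{a+2}(\one,Q_y)\ne0$ for some $y$. Since
$a+2<b$, it follows that $Q_y$ is not an object of $J$.

If $\Phi E_x\ne0$, then the support of $\pi_*E_x$ contains $\BO'$, and
by \ref{order} the module $Q_x$ is not an object of $J$ either. This
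applies to $x=w,w_1,\dots,w_6$. Now let $X$ be an object of $J$. Then
none of these seven modules is a summand of $X\otimes X^*$, so
$I(\one,X\otimes X^*)=J(\one,X\otimes X^*)$. This space contains the
coevaluation, and hence $X$ is an object of $I$. $\square$

\subsection{}\label{univ}
The next lemma is a variant of the results of \cite{Re} and \cite{Ri}.
We give a proof in order to keep track of the scheme structure.

{\bf Lemma.} {\em Every projective scheme $Y$ over $\BC$ is a scheme of
subsystems.}

{\bf Proof.} We compare functors of points, so all subspaces below are
subbundles over an arbitrary base.

Realize $Y$ in the space of lines of a vector space $E$ as the zero
scheme of some forms of a common degree $m\ge2$. Let $A$ be the space
of symmetric tensors in $E^{\otimes m}$ annihilated by these forms, and
$A'$ the space of all symmetric tensors in $E^{\otimes(m-1)}$. Let
$\alpha_j:A\to A'$ be the contractions with a basis of $E^*$. Suppose
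that lines $L\subset A$ and $L'\subset A'$ satisfy
$\alpha_jL\subset L'$ for all $j$. Then $L\subset E\otimes L'$, so
$L=\ell\otimes L'$ for a line $\ell\subset E$. By symmetry
$L=\ell^{\otimes m}$ and $L'=\ell^{\otimes(m-1)}$. The condition
$L\subset A$ says that $\ell$ is a point of $Y$. Thus $Y$ classifies
such pairs $(L,L')$.

Put $C=A^2\oplus A'^{\,3}$. Let $\beta_1,\dots,\beta_s$ be the
following endomorphisms of $C$: the matrix units of
${\rm Mat}_2\times{\rm Mat}_3$, and the maps $\alpha_j$ from the first
copy of $A$ to the first copy of $A'$. The only solution of $2u+3v=5$
in nonnegative integers is $u=v=1$. So the five-dimensional subspaces
of $C$ stable under all $\beta_j$ are the $L^2\oplus L'^{\,3}$ with
$(L,L')$ as above.

Put $D=C^s$. Let $\gamma_1$ be the cyclic shift of the summands,
$\gamma_2$ the projection onto the first summand, and
$\gamma_3={\rm diag}(\beta_1,\dots,\beta_s)$. The first two operators
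generate ${\rm Mat}_s$. So a subspace of $D$ is stable under all three
if and only if it is $C_0^s$, with $C_0\subset C$ stable under all
$\beta_j$. Hence $Y$ classifies the stable subspaces of $D$ of
dimension $5s$.

Finally let $\Omega=D\oplus D$, and let $\Omega_1,\dots,\Omega_6$ be
the kernels of the six surjections $\Omega\to D$ which send $(x,y)$ to
$$
x,\quad y,\quad y-x,\quad y-\gamma_1x,\quad y-\gamma_2x,\quad
y-\gamma_3x.
$$
Consider subsystems with $\dim S=10s$ and $\dim S_i=5s$. The first two
conditions force $S=S_1\oplus S_2$. The third forces $S_1=S_2=S_3$. The
last three say that $S_4=S_5=S_6=S_1$ and that $S_1$ is stable under
$\gamma_1,\gamma_2,\gamma_3$. So this scheme of subsystems is $Y$.
$\square$

\subsection{Main Theorem}
{\em If the rank of $\fg$ is at least $500$, then every projective
scheme over $\BC$ is isomorphic to $\Id_d(I,J)$ for some $d$ and some
tensor ideals $I\subset J$ of $\cQ$ with the same objects.}

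{\bf Proof.} Such a Lie algebra is classical, with $\dim\BV\ge500$.
Apply Proposition \ref{six} to the six subspaces given by Lemma
\ref{univ}. $\square$

\subsection{}
{\em Remark.} For simply laced $\fg$, the lattice of tensor ideals of
$\cQ$ is the lattice of submodules of a parabolic Verma module of
positive level over the affine Lie algebra $\hat\fg$, see \cite{C1},
Theorem 3.5.3. So in types $A$ and $D$ of rank at least 500, the
submodule lattice of this one module contains every lattice of
subsystems as an interval.

\end{document}
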